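\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Jup}{\overline{J}}
\newcommand{\Jlo}{\underline{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title[Zero-Sum LQG Games with Private Measurements]{Zero-Sum LQG Games with Private Measurements:\\ Equilibrium Guarantees and a Convergent Algorithm}
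\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that finite-horizon zero-sum linear-quadratic-Gaussian (LQG) games in which each player has a private sensor admit a saddle point. The question goes back to the stochastic pursuit-evasion games of the late 1960s. Each player applies affine feedback and adds a private Gaussian signal, and no nonlinear or randomized deviation is profitable. The result holds in discrete and continuous time, for every horizon, under the strict form of a necessary convexity condition. The Gaussian signal cannot be omitted, even for strictly convex-concave payoffs. For the classical payoff, we show that the game always has a value, which is finite above an $H_\infty$ threshold and infinite below it. In discrete time, we also give a linearly convergent algorithm for computing strategies with any prescribed positive duality gap. The proofs carry a worst-case covariance argument from distributionally robust model predictive control over to an opponent who observes and reacts.
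\end{abstract}

\maketitle

\section{Introduction}

A zero-sum linear-quadratic-Gaussian (LQG) game is played on the system
\begin{subequations}\label{eq:classical}
\begin{equation}
x^+=Ax+B_1u_1+B_2u_2+w,\qquad z_1=C_1x+n_1,\qquad z_2=C_2x+n_2,
\end{equation}
or on its continuous-time counterpart, in which $x$ is the state and $x(0),w,n_1,n_2$ are Gaussian. Player $i$ observes $z_i$ and selects $u_i$. Player 1 minimizes, and player 2 maximizes,
\begin{equation}
\E\Big[\sum_{t=0}^{N-1}\big(x(t)'Qx(t)+|u_1(t)|^2-\gamma^2|u_2(t)|^2\big)+x(N)'Q_fx(N)\Big],\qquad Q,Q_f\succeq0 .
\end{equation}
\end{subequations}
The variants of this game differ in what the players know.

With exact state measurements, a Riccati equation solves the game \cite{HBB}. With one measurement shared by both players, a common Kalman filter is available \cite{Basar81}. With two private sensors, player 1 must estimate $u_2$ in order to estimate $x$. It must therefore estimate the estimate of player 2, who has the same difficulty. This regress is known as the closure problem. See \cite{Basar14} for a discussion of information structures in these games.

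Behn and Ho \cite{BH} and Rhodes and Luenberger \cite{RL1} treat cases in which one player has exact measurements or none. For two noisy sensors, Rhodes and Luenberger \cite{RL2} restrict the form of the estimators. Willman \cite{Willman} derives implicit equations for a formal linear solution, and Bagchi and Olsder \cite{BO} recast the problem in an infinite-dimensional state space. These works look for strategies without randomization. Ba\c{s}ar and Mintz \cite{BM} exhibit a particular game in which the maximin strategy is a Gaussian random process.

Later results rely on additional structure. Gupta et al.\ \cite{GNLB} require that beliefs given the common information do not depend on the strategies. Colombino et al.\ \cite{CSS} require mutual quadratic invariance. Hambly et al.\ \cite{HXY} let the players observe each other's actions. Ta\c{s}kesen et al.\ \cite{TIKK} prove that linear control is optimal against an opponent who selects noise distributions in advance and observes nothing. For private sensors and an infinite horizon, Guan et al.\ \cite{GSS} compute alternating best responses of growing order and observe numerically that the payoff settles.

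Two basic questions have, to our knowledge, remained open. Does the game with private sensors have a saddle point? If it does, can the players use affine feedback? Each input changes what the other player learns, and in cooperative problems this effect makes linear strategies suboptimal \cite{Wits}.

We answer both questions with an idea from the distributionally robust model predictive control of McAllister and Mohajerin Esfahani \cite{MM}. Under affine disturbance feedback \cite{GKM}, their expected cost is quadratic in the policy and linear in the disturbance covariance. The worst case is then a covariance that does not depend on the realized disturbance \cite[Rem.~4.1]{MM}. They differentiate the worst-case cost with this covariance frozen and move toward the best response to it \cite[Sec.~5.2]{MM}. In a game, the disturbance seen by one player depends on the strategy of the other, so the convex-concave structure of \cite{MM} is lost. We show that the argument with a frozen worst case survives. We let \emph{both} players select a covariance and attach a log-determinant barrier to each. Causality makes the barrier invariant under the change to disturbance feedback. Stationarity in a player's covariance then supplies the missing convexity of that player's problem.

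Several ingredients are known. Feedback from purified outputs is developed in \cite{BBN}. Stationarity implies global optimality in finite-horizon quadratically invariant control \cite{FK}, and it implies equilibrium, under suitable conditions, in state-feedback zero-sum games \cite{ZYB}. The barrier and its duality gap are standard in semidefinite programming \cite{BV}. Our contributions fall into two groups.

\begin{enumerate}[leftmargin=7mm,itemsep=1mm]
\item \textbf{Equilibrium guarantees:}
\begin{enumerate}[label=(1\alph*),leftmargin=7mm,itemsep=1mm]
\item \textbf{Existence of a saddle point.} Suppose that each player has some linear feedback that makes the opponent's cost strictly convex. Then there is a saddle point that consists of affine feedback plus private Gaussian signals, in discrete and in continuous time (Theorem~\ref{thm:saddle}).
\item \textbf{Amount of randomization.} A complementarity condition characterizes these saddle points. Even in continuous time, each player draws only finitely many Gaussian variables (Corollary~\ref{cor:kkt}).
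\item \textbf{Exact threshold.} The game \eqref{eq:classical} has a value for every $\gamma$. It has a saddle point if $\gamma>\gamma^*$ and infinite value if $\gamma<\gamma^*$. The number $\gamma^*$ depends neither on the noise statistics nor on the sensor of player 2 (Theorem~\ref{thm:threshold}).
\end{enumerate}
\item \textbf{Convergent algorithm.} In discrete time, the regularized worst-case cost has a single stationary point. Gradient descent converges to it linearly, and the resulting duality gap is known exactly (Propositions~\ref{prop:reg} and~\ref{prop:alg}).
\end{enumerate}

\smallskip\noindent\textbf{Organization.} Section~\ref{s:problem} formulates the game. Section~\ref{s:main} states the equilibrium guarantees, and Section~\ref{s:proofs} proves them. Section~\ref{s:alg} treats computation, Section~\ref{s:ex} solves two examples, and Section~\ref{s:sum} compares the cases.

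\smallskip\noindent\textbf{Notation.} Time is $\{0,\dots,N-1\}$ or $[0,T]$. Signals belong to the corresponding space $L^2$, with inner product $\ip{\cdot}{\cdot}$ and norm $\|\cdot\|$. For an operator $X$, we write $X'$ for the adjoint, $\|X\|$ for the operator norm, and $\|X\|_2$ for the Hilbert--Schmidt norm. By $X\succ0$ we mean $X\succeq cI$ for some $c>0$. The opponent of player $i$ is always $j$, and $z^t$ is the history of $z$ up to and including time $t$.

In discrete time, a matrix is \emph{causal} if it is block lower triangular, and \emph{strictly causal} if its diagonal blocks also vanish. In continuous time, both terms refer to operators $(Xu)(t)=\int_0^tX(t,s)u(s)\,ds$ with square-integrable kernel. A strictly causal $X$ is nilpotent in discrete time. In continuous time it satisfies $\|X^{n+2}\|_2\le\|X\|_2^{n+2}/\sqrt{n!}$ \cite[Ch.~1]{Tricomi}. In both cases, the Neumann series shows that
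\begin{equation}\label{eq:volterra}
(I-X)^{-1}-I\ \text{ is strictly causal, continuous in $X$, and bounded on $\|\cdot\|_2$-bounded sets.}
\end{equation}

\section{Problem Formulation}\label{s:problem}

We work with entire trajectories. Player $i$ observes $z_i$, in which
\begin{subequations}\label{eq:game}
\begin{equation}\label{eq:meas}
z_i=D_iu_i+y_i,\qquad y_i=G_iu_j+d_i+\nu_i .
\end{equation}
With $u=(u_1,u_2)$, the payoff is
\begin{equation}
J=\E\big[\ip{u}{Hu}+2\ip{h}{u}\big].
\end{equation}
\end{subequations}
We set $J_1=J$ and $J_2=-J$, so that player $i$ minimizes $J_i$. The following assumption is in force throughout.

\begin{assumption}[Model regularity]\label{as:model}
The operators $D_i,G_i$ are strictly causal, and $H$ is bounded and self-adjoint. The triple $(d_1,d_2,h)$ is a Gaussian element of $L^2$, with any mean and covariance, determined by a random seed $\omega_0$.
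\begin{enumerate}[label=(\roman*),leftmargin=8mm,itemsep=1mm]
\item \textbf{Discrete time:} Sensor noise is included in $d_i$, and $\nu_i=0$. Covariances may be singular, and dimensions may vary with time.
\item \textbf{Continuous time:} The signals $\nu_i=\dot W_i$ are white noises, in which $W_1,W_2$ are standard Brownian motions independent of each other and of $\omega_0$. Equation \eqref{eq:meas} is read in integrated form. The operator $H-\diag(R_1,-R_2)$ is compact for some bounded $R_1,R_2\succeq0$.
\end{enumerate}
\end{assumption}

Solving for $x$ puts \eqref{eq:classical} in the form \eqref{eq:game}, up to an additive constant. The same holds for time-varying matrices, for indefinite state weights, and for the differential game with independent nondegenerate sensor noises. Case (i) also covers shared, delayed, and noise-free measurements.

A \emph{strategy} is a measurable (in continuous time, progressively measurable) rule
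\[
u_i(t)=\varphi_i(t,z_i^t,\omega_i),
\]
in which $\omega_i$ is a private seed, independent of all other seeds and noises. A \emph{play} of two strategies is a solution of the closed-loop equations that satisfies $\E\|u\|^2<\infty$ and is adapted to the filtration generated by $(\omega_0,\omega_1,\omega_2,\nu_1^t,\nu_2^t)$. The players remember their own inputs, so player $i$ can compute $y_i$.

\begin{definition}[Affine-Gaussian strategy]
The set $\cG_i$ consists of the triples $\sigma_i=(K_i,k_i,\Sigma_i)$ with $K_i$ causal, $k_i\in L^2$, and $\Sigma_i\succeq0$ of finite trace. Such a triple defines the strategy
\begin{equation}\label{eq:affine}
u_i=K_iy_i+k_i+\eta_i,\qquad \eta_i\sim\mathcal N(0,\Sigma_i),
\end{equation}
in which the \emph{dither} $\eta_i$ is a function of $\omega_i$.
\end{definition}

In terms of the observation, \eqref{eq:affine} reads $u_i=(I+K_iD_i)^{-1}(K_iz_i+k_i+\eta_i)$. In continuous time, $K_i\nu_i$ is a Wiener integral with covariance $K_iK_i'$. By \eqref{eq:volterra}, two affine-Gaussian strategies have exactly one play. Its payoff $J(\sigma_1,\sigma_2)$ is continuous when $K_i$, $k_i$, and $\Sigma_i$ carry the Hilbert--Schmidt, $L^2$, and trace norms. In discrete time, it is a polynomial. In the expression $J_i(\sigma_i,\sigma_j)$, the strategy of player $i$ comes first.

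Now fix $\sigma_j\in\cG_j$ and let player $i$ use any strategy. Then $u_j=K_jG_ju_i+a_j$ with $a_j:=K_j(d_j+\nu_j)+k_j+\eta_j$. Substitution in \eqref{eq:game} gives
\begin{subequations}\label{eq:reduced}
\begin{gather}
y_i=\Gamma_iu_i+\zeta_i,\qquad \Gamma_i:=G_iK_jG_j,\qquad \zeta_i:=e_i+\nu_i,\qquad e_i:=G_ia_j+d_i,\\
J_i=\E\big[\ip{u_i}{H_i(K_j)u_i}+2\ip{g_i}{u_i}\big]+c_i,\label{eq:cost}
\end{gather}
\end{subequations}
in which $c_i$ is a constant, $g_i$ is a bounded linear function of $(a_j,h)$, and
\[
H_1(K_2):=\begin{bmatrix}I\\K_2G_2\end{bmatrix}'H\begin{bmatrix}I\\K_2G_2\end{bmatrix},\qquad
H_2(K_1):=-\begin{bmatrix}K_1G_1\\I\end{bmatrix}'H\begin{bmatrix}K_1G_1\\I\end{bmatrix}.
\]
The pair $(e_i,g_i)$ is a Gaussian element of $L^2$. It is independent of $(\omega_i,\nu_i)$, and player $i$ cannot influence it. Thus, $\zeta_i$ acts as a measured disturbance.

\section{Equilibrium guarantees: Main results}\label{s:main}

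\subsection{Preliminaries and solution concept}

For $\sigma_1\in\cG_1$, let $\Jup(\sigma_1)$ be the supremum of $J$ over all plays of $\sigma_1$ against \emph{all} strategies of player 2. For $\sigma_2\in\cG_2$, let $\Jlo(\sigma_2)$ be the corresponding infimum over all strategies of player 1. We always have $\Jlo(\sigma_2)\le J(\sigma_1,\sigma_2)\le\Jup(\sigma_1)$.

\begin{definition}[Saddle point and value]
A pair $(\sigma_1,\sigma_2)\in\cG_1\times\cG_2$ is a \emph{saddle point} if $\Jup(\sigma_1)=\Jlo(\sigma_2)$. The game has \emph{value} $V\in[-\infty,\infty]$ if $\inf_{\cG_1}\Jup=\sup_{\cG_2}\Jlo=V$.
\end{definition}

At a saddle point, neither player gains from a nonlinear or randomized deviation.

\subsection{Main results and the convexity assumption}

If $\sigma_j$ has a finite guarantee, then \eqref{eq:cost} is bounded below over deterministic inputs, and hence $H_i(K_j)\succeq0$. We assume the strict form of this necessary condition.

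\begin{assumption}[Convexifying gains]\label{as:slater}
There are causal $\bar K_1,\bar K_2$ such that $H_1(\bar K_2)\succ0$ and $H_2(\bar K_1)\succ0$.
\end{assumption}

The two gains are chosen separately, and the noise plays no role in the assumption. If the payoff is uniformly convex in $u_1$ and uniformly concave in $u_2$, then $\bar K_1=0$ and $\bar K_2=0$ suffice.

\begin{theorem}[Affine-Gaussian saddle point]\label{thm:saddle}
If Assumptions~\ref{as:model} and~\ref{as:slater} hold, then the game \eqref{eq:game} has a saddle point $(\sigma_1^*,\sigma_2^*)\in\cG_1\times\cG_2$.
\end{theorem}

Section~\ref{s:ex} shows that either player may need a nonzero dither. The next result locates the dither. For a given pair of strategies, let $\Phi_i:=(I-K_i\Gamma_i)^{-1}$ and
\begin{equation}\label{eq:coord}
M_i:=\Phi_iK_i,\qquad v_i:=\Phi_ik_i,\qquad S_i:=\Phi_i\Sigma_i\Phi_i' .
\end{equation}
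For causal $M$ and $v\in L^2$, let $q_i(M,v)$ be the value of \eqref{eq:cost} at $u_i=M\zeta_i+v$. This function is quadratic.

\begin{corollary}[Complementarity]\label{cor:kkt}
Let Assumptions~\ref{as:model} and~\ref{as:slater} hold. A pair in $\cG_1\times\cG_2$ is a saddle point if and only if
\begin{equation}\label{eq:kkt}
\nabla q_i(M_i,v_i)=0,\qquad H_i(K_j)\succeq0,\qquad H_i(K_j)S_i=0\qquad(i=1,2).
\end{equation}
In that case, $\rank\Sigma_i\le\dim\ker H_i(K_j)<\infty$.
\end{corollary}

Thus, a player randomizes only along directions in which the opponent's feedback has made its cost flat. We next consider payoffs of the type in \eqref{eq:classical}.

\begin{assumption}[Classical payoff]\label{as:classical}
We have $H=H^0-\gamma^2\diag(0,I)$ with $\gamma\ge0$, $H^0\succeq0$, and upper-left block $H^0_{11}\succ0$. In continuous time, $H^0-\diag(R_1,0)$ is compact.
\end{assumption}

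Define
\[
\Theta(K):=\begin{bmatrix}KG_1\\I\end{bmatrix}'H^0\begin{bmatrix}KG_1\\I\end{bmatrix},\qquad
\gamma^*:=\inf_{K\text{ causal}}\|\Theta(K)\|^{1/2}.
\]
This is the optimal finite-horizon $H_\infty$ attenuation of $u_2$ by player 1 when all noise is removed.

\begin{theorem}[Exact threshold]\label{thm:threshold}
If Assumptions~\ref{as:model} and~\ref{as:classical} hold, then the game has a value $V\in(-\infty,\infty]$. Moreover:
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item If $\gamma>\gamma^*$, then $V<\infty$ and there is a saddle point.
\item If $\gamma<\gamma^*$, then $V=\infty$. Player 2 can guarantee any finite payoff without using its sensor.
\item If $\gamma=\gamma^*$ and $V<\infty$, then $\Jup(\sigma_1)=V$ for some $\sigma_1\in\cG_1$.
\end{enumerate}
\end{theorem}

In case (iii), the supremum of $\Jlo$ need not be attained (Section~\ref{ss:evade}).

\section{Equilibrium guarantees: Technical proofs}\label{s:proofs}

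\subsection{Best responses}

In this subsection, we fix $\sigma_j\in\cG_j$ and drop the index $i$ where no confusion can arise. We begin by passing to disturbance feedback.

\begin{lemma}[Disturbance feedback]\label{lem:coord}
The map $(K,k,\Sigma)\mapsto(M,v,S)$ in \eqref{eq:coord} is a bijection of $\cG_i$. This map and its inverse send bounded sets to bounded sets, and
\begin{equation}\label{eq:split}
J_i(\sigma_i,\sigma_j)=q_i(M,v)+\tr\big(H_i(K_j)S\big).
\end{equation}
In discrete time, both maps are polynomial, jointly with $K_j$, and $\det S=\det\Sigma$.
\end{lemma}

\begin{proof}
We have $I+M\Gamma=\Phi(I-K\Gamma)+\Phi K\Gamma=\Phi$. Conversely, given $(M,v,S)$, put $\Psi=(I+M\Gamma)^{-1}$ and $(K,k,\Sigma)=(\Psi M,\Psi v,\Psi S\Psi')$. Then $I-K\Gamma=\Psi$, so this defines the inverse map. The claim on bounded sets follows from \eqref{eq:volterra}.

Solving $u_i=K(\Gamma u_i+\zeta)+k+\eta$ gives $u_i=M\zeta+v+\Phi\eta$. The last term is centered, has covariance $S$, and is independent of $(\zeta,g)$. This proves \eqref{eq:split}. In discrete time, $K\Gamma$ and $M\Gamma$ are nilpotent. Hence, $\Phi$ and $\Psi$ are polynomials with determinant one.
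\end{proof}

\begin{lemma}[Nonlinear replies]\label{lem:nonlinear}
For every play of any strategy of player $i$ against $\sigma_j$, some $\sigma_i\in\cG_i$ gives the same payoff against $\sigma_j$. Consequently,
\[
\Jup(\sigma_1)=\sup_{\sigma_2\in\cG_2}J(\sigma_1,\sigma_2),\qquad
\Jlo(\sigma_2)=\inf_{\sigma_1\in\cG_1}J(\sigma_1,\sigma_2).
\]
\end{lemma}

\begin{proof}
Let $\cE$ be the mean-square closed span of the constants and the linear functionals of $(e,g,\nu)$. Let $\cE_t\subseteq\cE$ be the closed span of the constants and the linear functionals of $\zeta^t$, and let $P_t$ be the orthogonal projection onto $\cE_t$. Since all these variables are jointly Gaussian, $\E[\xi\mid\zeta^t]=P_t\xi$ for $\xi\in\cE$. We claim that
\begin{equation}\label{eq:cond}
\E[\xi\mid z^t,\omega_i]=\E[\xi\mid\zeta^t]\qquad\text{for all }\xi\in\cE .
\end{equation}
Note that $z=b+\zeta$ with $b:=(D+\Gamma)u_i$, and that $b^t$, and hence $\zeta^t$, is a function of $(z^t,\omega_i)$.

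In discrete time, strict causality and induction on $t$ show that $z^t$ is also a function of $(\zeta^t,\omega_i)$. Since $\omega_i$ is independent of $(e,g)$, the claim follows.

In continuous time, we use the following result \cite[Thms.~7.5, 7.6]{LS}. Suppose that $dZ=\alpha(s,Z)\,ds+dW$ and $Z(0)=0$, in which $\alpha$ is nonanticipative and $\int_0^t|\alpha|^2ds<\infty$ almost surely. Then the law of $Z$ on $[0,t]$ has a density with respect to Wiener measure. The density is $\exp(\int_0^t\alpha'dZ-\frac12\int_0^t|\alpha|^2ds)$ on the set of paths where the second integral is finite, and zero elsewhere.

Let $Z$ and $\tilde Z$ be the integrated versions of $z$ and $\zeta$, and let $X:=(\omega_0,\omega_j,W_j)$. Given $(X,\omega_i)$, the result applies to $Z$ with $\alpha=e+b$. The exponent equals
\[
\Big(\int_0^tb'\,dZ-\frac12\int_0^t|b|^2ds\Big)+\Big(\int_0^te'\,d\tilde Z-\frac12\int_0^t|e|^2ds\Big).
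\]
The first bracket and the finiteness condition depend only on $(z^t,\omega_i)$. By Bayes' rule, the conditional law of $X$ given $(z^t,\omega_i)$ therefore depends only on $\zeta^t$. This proves \eqref{eq:cond} for functionals of $(e,g)$. The identity is immediate for functionals of $\zeta^t$, and both sides vanish for increments of $W_i$ after time $t$. These variables and the constants span $\cE$, so the claim holds.

Since $u_i(t)$ is a function of $(z^t,\omega_i)$, we obtain from \eqref{eq:cond}, for almost every $t$,
\[
\E[u_i(t)\,\xi]=\E[u_i(t)\,P_t\xi]=\E[(P_tu_i(t))\,\xi]\qquad\text{for all }\xi\in\cE .
\]
Thus, $r(t):=u_i(t)-P_tu_i(t)$ is orthogonal to all of $\cE$. Moreover, $P_tu_i(t)=(M\zeta+v)(t)$ for some causal $M$ and $v\in L^2$. In continuous time, this holds because $\Cov\zeta=I+\Cov e$ is bounded and $\succeq I$. Every element of $\cE_t$ is then a constant plus the integral of an $L^2$ function against $d\tilde Z$ on $[0,t]$, and $\|M\|_2^2\le\E\|u_i\|^2$.

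We have shown that $u_i=M\zeta+v+r$, with $r$ centered and uncorrelated with $(\zeta,g)$. The cost is therefore \eqref{eq:split} with $S=\Cov r$. Lemma~\ref{lem:coord} provides $\sigma_i$.
\end{proof}

\subsection{Compactness}\label{ss:compact}

In discrete time, we first remove redundant measurements. Order the rows of $[\,G_i\ \ (\Cov d_i)^{1/2}]$ by time, and delete every row that is a linear combination of earlier rows. Whatever the inputs, the corresponding entry of $y_i$ is almost surely a fixed affine function of earlier entries. Every affine-Gaussian strategy can thus be rewritten in terms of the retained entries, without changing its plays or the product $K_iG_i$. The deletion therefore preserves Assumption~\ref{as:slater} and, by Lemma~\ref{lem:nonlinear}, the guarantees $\Jup$ and $\Jlo$.

From now on, we assume that the deletion has been made, so that $G_iG_i'+\Cov d_i\succ0$. It follows that
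\begin{equation}\label{eq:nondeg}
\Sigma_j\succ0\quad\Longrightarrow\quad\Cov\zeta_i\succ0 .
\end{equation}
Indeed, suppose that $a'\zeta_i$ is constant. Its independent summand $a'G_i\eta_j$ must vanish, so $G_i'a=0$. Then $a'd_i=a'\zeta_i$ is constant, so $a=0$.

Given $\bar K_j$ with $H_i(\bar K_j)\succ0$, we define the \emph{test strategy}
\[
\bar\sigma_j:=(\bar K_j,0,I)\ \text{ in discrete time},\qquad
\bar\sigma_j:=(\bar K_j,0,0)\ \text{ in continuous time}.
\]
Against $\bar\sigma_j$, we have $\Cov\zeta_i\succ0$ in both cases. By \eqref{eq:cost}, there are also $c,C>0$ such that
\begin{equation}\label{eq:coercive}
J_i(\sigma_i,\bar\sigma_j)\ge c\,\E\|u_i\|^2-C
=c\big(\|M\,\E e_i+v\|^2+\tr(M\Cov(\zeta_i)M')+\tr S\big)-C .
\end{equation}
In particular, $\bar\sigma_j$ has a finite guarantee.

\begin{lemma}[Limit strategy]\label{lem:compact}
Let $H_i(\bar K_j)\succ0$, and let $\sigma^n\in\cG_i$ satisfy $\sup_nJ_i(\sigma^n,\bar\sigma_j)<\infty$. Then there are $\sigma\in\cG_i$ and a subsequence along which
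\[
J_i(\sigma,\sigma_j)\le\liminf_nJ_i(\sigma^n,\sigma_j)
\]
for all $\sigma_j\in\cG_j$ and for every operator $H$ allowed by Assumption~\ref{as:model}.
\end{lemma}

\begin{proof}
Write $\sigma^n=(K_n,k_n,\Sigma_n)$. By \eqref{eq:coercive} and Lemma~\ref{lem:coord}, this sequence is bounded. In discrete time, we take a convergent subsequence and use continuity.

In continuous time, we take a subsequence along which $K_n\to K$ and $k_n\to k$ weakly, and $K_nK_n'+\Sigma_n\to\Xi$ in the weak operator topology. The operator $K$ is causal. Weak lower semicontinuity of the norm gives $\Xi\succeq KK'$, and Fatou's lemma gives $\tr\Xi<\infty$. We define $\sigma:=(K,k,\Xi-KK')$.

Fix $\sigma_j$ and the associated $\Gamma,e,g$. Let $u^n$ and $u^\infty$ be the inputs of player $i$ under $\sigma^n$ and $\sigma$. The operators $\Phi_n=(I-K_n\Gamma)^{-1}$ are uniformly bounded by \eqref{eq:volterra}, and
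\[
\Phi_n'-\Phi'=\Phi_n'\,\Gamma'(K_n-K)'\,\Phi' .
\]
Since $\Gamma'$ is compact, $\psi_n:=\Phi_n'\psi\to\Phi'\psi$ in norm for each $\psi\in L^2$. We split $u^n=\alpha_n+\beta_n$ with
\[
\alpha_n:=\Phi_n(K_ne+k_n),\qquad\beta_n:=\Phi_n(K_n\nu+\eta_n),
\]
and $u^\infty=\alpha+\beta$ in the same way. The terms $\beta_n$ and $\beta$ are centered and independent of $(e,g)$.

For every realization of $e$, we have $\ip{\psi}{\alpha_n}=\ip{\psi_n}{K_ne+k_n}\to\ip{\psi}{\alpha}$. Moreover, $\|\alpha_n\|$ is at most a constant times $1+\|e\|$. For the second term,
\[
\E\ip{\psi}{\beta_n}^2=\ip{\psi_n}{(K_nK_n'+\Sigma_n)\psi_n}\to\ip{\Phi'\psi}{\Xi\,\Phi'\psi}=\E\ip{\psi}{\beta}^2 .
\]
With dominated convergence, we conclude that
\[
\E\ip{\psi}{u^n}^2\to\E\ip{\psi}{u^\infty}^2\ \text{ for all }\psi,\qquad
\E\ip{g}{u^n}\to\E\ip{g}{u^\infty},\qquad\sup_n\E\|u^n\|^2<\infty .
\]

Finally, $H_i(K_j)=R_i+F$ with $F$ compact and self-adjoint, because $K_jG_j$ is compact. Approximating $F$ in norm by finite-rank operators gives $\E\ip{u^n}{Fu^n}\to\E\ip{u^\infty}{Fu^\infty}$. For an orthonormal basis $(\chi_l)$, we have $\E\ip{u^n}{R_iu^n}=\sum_l\E\ip{R_i^{1/2}\chi_l}{u^n}^2$. By Fatou's lemma, the lower limit of this sum is at least $\E\ip{u^\infty}{R_iu^\infty}$. The claim now follows from \eqref{eq:cost}.
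\end{proof}

With this lemma, it is enough to construct approximate saddle points.

\begin{lemma}[Passage to the limit]\label{lem:limit}
Let Assumption~\ref{as:slater} hold. For $i=1,2$, let $(\cG_i^n)_n$ be an increasing sequence of subsets of $\cG_i$ that contain $\bar\sigma_i$ and have dense union. Suppose that $\sigma_i^n\in\cG_i$ and $\varepsilon_n\to0$ satisfy
\begin{equation}\label{eq:approx}
J(\sigma_1^n,\sigma_2)\le J(\sigma_1,\sigma_2^n)+\varepsilon_n\qquad\text{for all }\sigma_1\in\cG_1^n,\ \sigma_2\in\cG_2^n .
\end{equation}
Then the game has a saddle point.
\end{lemma}

\begin{proof}
Inserting the test strategies in \eqref{eq:approx} gives
\[
J(\sigma_1^n,\bar\sigma_2)\le\Jup(\bar\sigma_1)+\varepsilon_n,\qquad
J(\bar\sigma_1,\sigma_2^n)\ge\Jlo(\bar\sigma_2)-\varepsilon_n .
\]
Lemma~\ref{lem:compact} thus applies to both players and gives $\sigma_1^*,\sigma_2^*$ along a common subsequence. For $\sigma_i\in\bigcup_n\cG_i^n$, we have
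\[
J(\sigma_1^*,\sigma_2)\le\liminf_nJ(\sigma_1^n,\sigma_2)\le\limsup_nJ(\sigma_1,\sigma_2^n)\le J(\sigma_1,\sigma_2^*).
\]
By continuity, the outer inequality extends to $\cG_1\times\cG_2$. Lemma~\ref{lem:nonlinear} then gives $\Jup(\sigma_1^*)\le\Jlo(\sigma_2^*)$.
\end{proof}

\subsection{Saddle points in discrete time}

Let $m_i$ be the dimension of the stacked input $u_i$. For $\tau>0$ and $\Sigma_1,\Sigma_2\succ0$, we define the regularized payoff and its worst case by
\[
J^\tau(\sigma_1,\sigma_2):=J(\sigma_1,\sigma_2)-\tau\log\det\Sigma_1+\tau\log\det\Sigma_2,\qquad
f(\sigma_1):=\sup_{\sigma_2:\,\Sigma_2\succ0}J^\tau(\sigma_1,\sigma_2).
\]
Gradients are taken in the vector space of triples with $K$ causal and $\Sigma$ symmetric. The set
\[
\cO:=\{\sigma_1\mid\Sigma_1\succ0,\ H_2(K_1)\succ0\}
\]
is open in this space. The next result is the central step of the paper.

\begin{proposition}[Frozen worst case]\label{prop:reg}
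Let Assumptions~\ref{as:model} and~\ref{as:slater} hold in discrete time.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item The function $f$ is finite exactly on $\cO$. There, the supremum is attained at a unique $\cB(\sigma_1)$. The maps $\cB$ and $f$ are smooth, and
\begin{equation}\label{eq:danskin}
\nabla f(\sigma_1)=\nabla_{\sigma_1}J^\tau(\sigma_1,\sigma_2)\big|_{\sigma_2=\cB(\sigma_1)} .
\end{equation}
\item The sublevel sets of $f$ are compact. The function $f$ has exactly one stationary point $\sigma_1^\tau$. This point is the global minimizer, and $\nabla^2f(\sigma_1^\tau)\succ0$.
\item With $\sigma_2^\tau:=\cB(\sigma_1^\tau)$, we have $\Jup(\sigma_1^\tau)-\Jlo(\sigma_2^\tau)=\tau(m_1+m_2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:coord}, the regularized cost of player $i$ against a fixed $\sigma_j$ is, up to a constant,
\begin{equation}\label{eq:regsplit}
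q_i(M,v)+\tr\big(H_i(K_j)S\big)-\tau\log\det S .
\end{equation}
If $H_i(K_j)\succ0$ and $\Sigma_j\succ0$, then \eqref{eq:nondeg} shows that \eqref{eq:regsplit} has a positive definite Hessian in $(M,v,S)$. Its unique minimizer is then given by
\begin{equation}\label{eq:br}
\nabla q_i(M,v)=0,\qquad S=\tau H_i(K_j)^{-1}.
\end{equation}

(i) Suppose that $a'H_2(K_1)a\le0$ for some $a\ne0$. For $i=2$, the choice $S=I+saa'$ sends \eqref{eq:regsplit} to $-\infty$ as $s\to\infty$, so $f(\sigma_1)=\infty$. On $\cO$, the first equation in \eqref{eq:br} is a nonsingular linear system whose coefficients are polynomial in $\sigma_1$. With Lemma~\ref{lem:coord}, it follows that $\cB$ is well defined and smooth. The gradient of $J^\tau$ in $\sigma_2$ vanishes at the interior maximizer $\cB(\sigma_1)$, and the chain rule gives \eqref{eq:danskin}.

(ii) We have $f\ge J^\tau(\cdot,\bar\sigma_2)$. By \eqref{eq:coercive} and $\det S=\det\Sigma_1$, the sublevel sets of the latter function are compact subsets of $\{\Sigma_1\succ0\}$. As a supremum of continuous functions, $f$ is lower semicontinuous on $\{\Sigma_1\succ0\}$, so its sublevel sets are also compact. Since $\bar\sigma_1\in\cO$, the function $f$ attains a finite minimum. The minimizer lies in the open set $\cO$ and is therefore stationary.

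Now let $\sigma_1$ be any stationary point, and freeze $\sigma_2=\cB(\sigma_1)$. By \eqref{eq:danskin}, $\sigma_1$ is stationary for $J^\tau(\cdot,\sigma_2)$. For this fixed $\sigma_2$, the map \eqref{eq:coord} is a diffeomorphism. Hence, $(M_1,v_1,S_1)$ is stationary for \eqref{eq:regsplit} with $i=1$. Stationarity in $S$ reads
\begin{equation}\label{eq:key}
H_1(K_2)=\tau S_1^{-1}\succ0 .
\end{equation}
Thus, \eqref{eq:regsplit} has a positive definite Hessian everywhere, and $\sigma_1$ is the unique minimizer of $J^\tau(\cdot,\sigma_2)$. For $\tilde\sigma_1\ne\sigma_1$, we obtain
\[
f(\tilde\sigma_1)\ge J^\tau(\tilde\sigma_1,\sigma_2)>J^\tau(\sigma_1,\sigma_2)=f(\sigma_1).
\]
Every stationary point is therefore the unique global minimizer. Positive definiteness of a Hessian at a stationary point is preserved by diffeomorphisms. Since $f-J^\tau(\cdot,\sigma_2)$ is nonnegative and vanishes at $\sigma_1$, we have $\nabla^2f(\sigma_1)\succeq\nabla^2_{\sigma_1}J^\tau(\sigma_1,\sigma_2)\succ0$.

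(iii) At $(\sigma_1^\tau,\sigma_2^\tau)$, both players satisfy $H_i(K_j)\succ0$ and \eqref{eq:br}. By \eqref{eq:split} and Lemma~\ref{lem:nonlinear}, a best response of player $i$ in the original game keeps $(M_i,v_i)$ and sets $S=0$. This lowers $J_i$ by $\tr(H_i(K_j)S_i)=\tau m_i$.
\end{proof}

\begin{remark}[Role of the dither]
The cost of player 1 against a given gain $K_2$ need not be convex, even when $H_{11}\succ0$. Stationarity in the feedback gains alone therefore does not identify a saddle point. The Hessian of this cost is also its derivative with respect to the covariance $S$. For this reason, the first-order condition \eqref{eq:key} implies convexity.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:saddle} in discrete time]
Take $\tau=1/n$ in Proposition~\ref{prop:reg}(iii). Then \eqref{eq:approx} holds with $\cG_i^n=\cG_i$ and $\varepsilon_n=(m_1+m_2)/n$, and Lemma~\ref{lem:limit} applies.
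\end{proof}

\subsection{Saddle points in continuous time}

\begin{proof}[Proof of Theorem~\ref{thm:saddle} in continuous time]
Divide $[0,T]$ into $2^n$ equal intervals $I_0,I_1,\dots$. Let $\cG_i^n\subseteq\cG_i$ contain the strategies for which $k_i$ and $\eta_i$ are constant on each $I_l$, while the kernel of $K_i$ is constant on each $I_l\times I_{l'}$ with $l'<l$ and zero elsewhere. These sets increase with $n$. Their union is dense: such step kernels are dense among causal kernels, and $\Pi_n\Sigma\Pi_n\to\Sigma$ in trace norm for the orthogonal projections $\Pi_n$ onto step functions. The inequalities in Assumption~\ref{as:slater} persist under small perturbations of the gains. We may therefore assume that $\bar\sigma_i\in\cG_i^{n_0}$ for some $n_0$.

For $n\ge n_0$, consider the following discrete-time game. The input of player $i$ at step $l$ is the constant value of $u_i$ on $I_l$. Its measurement at step $l\ge1$ is the integral of $y_i$ over $I_{l-1}$, and it has no measurement at step $0$. The payoff is $J$. The measurement at step $l$ involves only inputs before step $l$, so Assumption~\ref{as:model}(i) holds.

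The affine-Gaussian strategies of this game are the elements of $\cG_i^n$, with the same payoffs. Its Hessians at $\bar K_j$ are the restrictions of the quadratic forms $H_i(\bar K_j)$ to step functions, so Assumption~\ref{as:slater} holds as well. The discrete-time theorem gives $\sigma_i^n\in\cG_i^n$ that satisfy \eqref{eq:approx} with $\varepsilon_n=0$. Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kkt}]
By Lemmas~\ref{lem:coord} and~\ref{lem:nonlinear}, a pair is a saddle point if and only if $(M_i,v_i,S_i)$ minimizes \eqref{eq:split} for $i=1,2$. The covariance $S_i$ minimizes $\tr(H_i(K_j)S)$ over $S\succeq0$ if and only if the last two conditions in \eqref{eq:kkt} hold. In that case, $q_i$ is convex and its minimizers are its stationary points. Finally, $\rank\Sigma_i=\rank S_i\le\dim\ker H_i(K_j)$. This kernel has finite dimension because $H_i(K_j)$ is a compact perturbation of the invertible operator $H_i(\bar K_j)$.
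\end{proof}

\subsection{Exact threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We have $H_1(0)=H^0_{11}\succ0$, so we take $\bar K_2=0$. The zero strategy of player 2 satisfies $\Jlo(0)>-\infty$. Moreover, $H_2(K)=\gamma^2I-\Theta(K)$.

(i) If $\gamma>\gamma^*$, then $H_2(K)\succ0$ for some causal $K$, and Theorem~\ref{thm:saddle} applies.

(ii) We use the minimax theorem of Fan \cite{Fan}: maximum and infimum commute for a function that is concave and upper semicontinuous in a variable ranging over a compact convex set, and convex in the other variable. The set $\{\Sigma\succeq0\mid\tr\Sigma\le1\}$ is convex and weak-$*$ compact in the dual of the compact operators. The function $\tr(\Theta(K)\Sigma)$ is linear and weak-$*$ continuous in $\Sigma$, because $\Theta(K)$ is compact. It is convex in $K$, because $H^0\succeq0$. Hence, some $\Sigma$ in this set satisfies
\[
\tr(\Theta(K)\Sigma)\ge(\gamma^*)^2\qquad\text{for all causal }K .
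\]
Let $\sigma_2=(0,0,s\Sigma)$ with $s>0$. Compared with the zero strategy, this adds the independent centered term $(K_1G_1\eta_2,\eta_2)$ to $u$. For every $\sigma_1\in\cG_1$, we thus have
\[
J(\sigma_1,\sigma_2)=J(\sigma_1,0)+s\tr\big((\Theta(K_1)-\gamma^2I)\Sigma\big)\ge\Jlo(0)+s\big((\gamma^*)^2-\gamma^2\big).
\]
By Lemma~\ref{lem:nonlinear}, $\Jlo(\sigma_2)\to\infty$ as $s\to\infty$.

(iii) Write $J_{[\delta]}$ for the payoff with $\gamma$ replaced by $\delta$, and note that it is nonincreasing in $\delta$. Let $\gamma_n$ decrease strictly to $\gamma^*$, and let $(\sigma_1^n,\sigma_2^n)$ be saddle points for $J_{[\gamma_n]}$. Their values $V_n$ are nondecreasing, with limit $V\le\infty$. Since $J\ge J_{[\gamma_n]}$, we have $\Jlo(\sigma_2^n)\ge V_n$, and hence $\sup\Jlo\ge V$. If $V=\infty$, then this is the value.

Suppose that $V<\infty$. The strategy $\bar\sigma_2$ uses no feedback, so $J(\sigma_1^n,\bar\sigma_2)\le V_n+o(1)$. Let $\sigma_1$ be the limit strategy from Lemma~\ref{lem:compact}. For $\delta>\gamma^*$ and $\sigma_2\in\cG_2$, we have
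\[
J_{[\delta]}(\sigma_1,\sigma_2)\le\liminf_nJ_{[\delta]}(\sigma_1^n,\sigma_2)\le\liminf_nJ_{[\gamma_n]}(\sigma_1^n,\sigma_2)\le V .
\]
Letting $\delta\downarrow\gamma^*$ and applying Lemma~\ref{lem:nonlinear} gives $\Jup(\sigma_1)\le V\le\sup\Jlo$. Thus, $V$ is the value and $\sigma_1$ attains it.
\end{proof}

\section{A convergent algorithm}\label{s:alg}

Proposition~\ref{prop:reg} also yields an algorithm in discrete time. We remove redundant measurements as in Section~\ref{ss:compact}, choose a duality gap $\varepsilon>0$, and set $\tau=\varepsilon/(m_1+m_2)$. We let $f=\infty$ outside $\cO$. Starting from $\sigma_1=\bar\sigma_1$, we repeat three steps.
\begin{enumerate}[leftmargin=9mm,itemsep=1mm]
\item Compute the worst case $\sigma_2=\cB(\sigma_1)$ from \eqref{eq:br} and Lemma~\ref{lem:coord}.
\item Compute $p=\nabla_{\sigma_1}J^\tau(\sigma_1,\sigma_2)$ with $\sigma_2$ frozen.
\item Replace $\sigma_1$ by $\sigma_1-sp$, in which $s$ is the largest of $1,\frac12,\frac14,\dots$ that satisfies $f(\sigma_1-sp)\le f(\sigma_1)-\frac s2|p|^2$.
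\end{enumerate}
Under Assumption~\ref{as:classical}, finding the initial gain is the convex problem $\Theta(\bar K_1)\prec\gamma^2I$.

\begin{proposition}[Linear convergence]\label{prop:alg}
If Assumptions~\ref{as:model} and~\ref{as:slater} hold in discrete time, then the iterates $(\sigma_1,\sigma_2)$ converge at a linear rate to a pair with $\Jup(\sigma_1^\tau)-\Jlo(\sigma_2^\tau)=\varepsilon$.
\end{proposition}

\begin{proof}
The iterates stay in the compact set $\mathcal L=\{f\le f(\bar\sigma_1)\}\subset\cO$. The first two derivatives of $f$ are bounded on a neighborhood of $\mathcal L$, so the step sizes are bounded below by some $s_0>0$. Let $f^*=f(\sigma_1^\tau)$. There is $c>0$ such that
\[
|\nabla f(\sigma_1)|^2\ge c\,(f(\sigma_1)-f^*),\qquad f(\sigma_1)-f^*\ge c\,|\sigma_1-\sigma_1^\tau|^2\qquad\text{on }\mathcal L .
\]
Near $\sigma_1^\tau$, both bounds follow from $\nabla^2f(\sigma_1^\tau)\succ0$. On the rest of $\mathcal L$, they follow from compactness and the absence of other stationary points. Each iteration therefore multiplies $f-f^*$ by at most $1-cs_0/2$. The second bound and the smoothness of $\cB$ give a linear rate for both strategies. The gap is that of Proposition~\ref{prop:reg}(iii).
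\end{proof}

The rate depends on the data and on $\varepsilon$. We do not claim a polynomial bound on the running time.

\section{Analytical Examples}\label{s:ex}

Both examples have two time steps, scalar inputs, and one noise variable $d\sim\mathcal N(0,1)$. Both satisfy Assumption~\ref{as:classical}, up to an additive constant in the payoff.

\subsection{Evasion: The maximizer randomizes}\label{ss:evade}

This example is in the spirit of \cite{BM}. Player 2 moves first and has no information. Player 1 then observes $y_1=u_2+d$, and
\[
J=\E\big[(u_1-u_2)^2-\gamma^2u_2^2\big].
\]
Here $\Theta(K)=(K-1)^2$ and $\gamma^*=0$. Let $0<\gamma<1$. The strategy $u_1=(1-\gamma)y_1$ gives $J=(1-\gamma)^2$ against every $u_2$. The strategy $u_2\sim\mathcal N(0,s)$ guarantees $s/(1+s)-\gamma^2s$, which equals $(1-\gamma)^2$ at $s=(1-\gamma)/\gamma$. These strategies form a saddle point. Without randomization, $u_2$ is a constant that player 1 can copy, and then $J\le0$.

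At $\gamma=\gamma^*=0$, the value is $1$, while every $\sigma_2\in\cG_2$ guarantees only $s/(1+s)<1$. Thus, the strict inequalities in Assumption~\ref{as:slater} cannot be relaxed to weak ones in Theorem~\ref{thm:saddle}.

\subsection{Jamming: The minimizer randomizes}

Now player 1 moves first and has no information. Player 2 then observes $y_2=u_1+d$, and
\[
J=\E\big[\tfrac14u_1^2+(d+u_2)^2-2u_2^2\big]=2+\E\big[\tfrac14u_1^2-(u_2-d)^2\big].
\]
This payoff is strictly convex in $u_1$ and strictly concave in $u_2$. The strategy $u_2=y_2/2$ gives $J=7/4$ against every $u_1$, and it is the best response to $u_1\sim\mathcal N(0,1)$. These strategies form a saddle point, with $H_1(1/2)=0$ as Corollary~\ref{cor:kkt} requires. Against a deterministic $u_1$, player 2 recovers $d$ and obtains $J\ge2$. Hence, no saddle point without randomization exists, whether linear or not.

\section{Summary and comparison}\label{s:sum}

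Table~\ref{tab:sum} collects the guarantees. Compared with LQG control, a second player with a private sensor adds one ingredient to the optimal strategy, namely a Gaussian dither of finite rank. Nonlinear feedback is not needed.

\begin{table}[ht]
\centering
\caption{Guarantees in discrete and continuous time.}\label{tab:sum}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cc}
Setting & Value & Optimal strategy in $\cG_i$\\\hline
Any payoff with Assumption~\ref{as:slater} & Finite & Both players\\
Classical payoff, $\gamma>\gamma^*$ & Finite & Both players\\
Classical payoff, $\gamma=\gamma^*$ & Exists & Player 1, if the value is finite\\
Classical payoff, $\gamma<\gamma^*$ & $+\infty$ & Not applicable\\\hline
\end{tabular}
\end{table}

The results concern two players with perfect recall on a finite horizon. The strategies use the entire measurement history, and we do not claim that they have a low-order realization. We also do not treat infinite horizons or, in continuous time, correlated or degenerate sensor noise.

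\end{document}
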